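\documentclass[aps,prl,amsmath,amssymb,12pt]{revtex4}
\newcommand{\cO}{{\cal O}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf Nonlinear positivity constraints on the $\cO(p^6)$ LECs of large $N_C$ $\chi$PT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of nonlinear positivity constraints on the large $N_C$ $\pi\pi$ amplitude is proved, for massless or massive pions. In the chiral limit it gives $r_6\geq\frac25 l_2^2$, with no input on resonance masses. As $\ep=(l_1+l_2)/l_2\to0$ the best coefficient tends to $\frac34$, with a deficit of exact order $\sqrt{\ep\ln(1/\ep)}$. No finite set of null constraints can give a coefficient above $\frac38$. The same estimates determine how the boundary of the allowed region leaves the Skyrme line at the ``kink'' of the pion bootstrap.
\end{abstract}

\maketitle

Chiral perturbation theory ($\chi$PT) organizes the interactions of pions in powers of momenta and quark masses~\cite{GL}. Chiral symmetry leaves its low energy constants (LECs) free, but analyticity, crossing and unitarity restrict them~\cite{early}. In Ref.~\cite{GZZ}, Guo, Zhang and Zheng studied the linear positivity constraints at $\cO(p^6)$ and large $N_C$. They found that resonance saturation satisfies them inside the Mandelstam triangle for any positive masses and widths. Further linear constraints were analyzed at two loops in Ref.~\cite{NNLO}. Stronger results follow from the null constraints imposed by crossing~\cite{null}. Finitely many of these were used to map the large $N_C$ LECs numerically in Refs.~\cite{AR,FPRS,Li}, and recently for massive pions in Ref.~\cite{BG}.

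One part of this map has remained unsettled. In Ref.~\cite{AR} the boundary was seen to follow the Skyrme line $l_1+l_2=0$ up to a kink, whose position drifts as null constraints are added. In Ref.~\cite{FPRS}, the work closest to this note, a moment problem was used to argue that exactly on this line the allowed segment ends at $l_2=f^2/(3M^2)$. Here $f$ is the pion decay constant in the chiral limit and $M$ is the lightest resonance mass. That argument gives no quantitative bound off the line, and the latest studies still report slow convergence there~\cite{BV,BG}.

In this note we use a sum rule that resums infinitely many null constraints. It gives explicit inequalities on and off the Skyrme line, among them lower bounds on the $\cO(p^6)$ constant $r_6$ that do not involve $M$. We construct amplitudes which show that these have the optimal order near the line, and we prove that no finite set of null constraints implies them.

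At leading order in $1/N_C$ the $SU(2)$ amplitude through $\cO(p^6)$ is~\cite{BCEGS,GZZ}
\begin{align}\label{A}
A(s,t,u)={}&{\rm const}+\frac{s}{f^2}
+\frac{1}{f^4}\Big[-8m_\pi^2l_1s+\Big(2l_1+\frac{l_2}{2}\Big)s^2+\frac{l_2}{2}(t-u)^2\Big]\nonumber\\
&+\frac{1}{f^6}\Big[m_\pi^4(r_2-2r_f)s+m_\pi^2r_3s^2+m_\pi^2r_4(t-u)^2+r_5s^3+r_6s(t-u)^2\Big],
\end{align}
with $s+t+u=s_0\equiv4m_\pi^2$. The symmetric function $T(s,u)=A(s,t,u)+A(u,t,s)$ has isospin two in the $t$ channel, so it has no $t$-channel poles at large $N_C$.

We make the standard assumptions of Refs.~\cite{AR,FPRS,BG}. The exact $T$ is analytic for $|s|,|u|<M^2$, where $M^2>s_0$. For $|u|\leq u_0$, with some $u_0>0$, it obeys the absolutely convergent, once-subtracted dispersion relation
\begin{equation}\label{disp}
T(s,u)=T(0,u)+\sum w\,P_J\Big(1+\frac{2u}{\sigma-s_0}\Big)\frac{s}{\sigma-s}\,,\qquad w\geq0,\quad\sigma\geq M^2 .
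\end{equation}
The sum runs over states of squared mass $\sigma$ and spin $J$, and may be an integral. Finally, $T/s\to0$ at large $s$ and fixed $t$. We call such amplitudes admissible, and write $j=J(J+1)$.

With subscripts denoting derivatives, define $D$, $B$ and $X_\pm$ by
\begin{align}\label{defs}
D&=T_s(s_0,0)\,,& X_-+X_+&=\frac{T_s(s_0,0)-T_s(0,0)}{2s_0}\,,\nonumber\\
B&=\tfrac12T_{ssu}(s_0,0)\,,& X_--X_+&=\frac{T_u(s_0,0)-T_s(s_0,0)}{2s_0}\,.
\end{align}
The quotients are read as limits when $s_0=0$. Through $\cO(p^6)$, Eq.~(\ref{A}) gives
\begin{align}\label{LEC}
f^2D&=1+\frac{m_\pi^2}{f^2}(8l_1+12l_2)+\frac{m_\pi^4}{f^4}(r_2-2r_f+8r_3+16r_4+48r_5)\,,\nonumber\\
f^4X_+&=2(l_1+l_2)+\frac{m_\pi^2}{f^2}(r_3+3r_4+6r_5-2r_6)\,,\nonumber\\
f^4X_-&=l_2+\frac{2m_\pi^2}{f^2}r_4\,,\qquad f^6B=8r_6\,.
\end{align}
The forward $\pi^0\pi^0$ and $\pi^+\pi^0$ constraints of Ref.~\cite{GZZ} are precisely $X_+>0$ and $X_->0$. We exclude the trivial case $X_-=0$.

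Our main result is that every admissible amplitude satisfies
\begin{equation}\label{main}
D+\Theta X_-\;\geq\;\mu^2\Big[H(x)\,X_--\frac{17}{8}\,x\,X_+\Big]
\quad\text{for}\quad
\begin{cases}\mu^2=M^2,&x\geq1,\\ \mu^2=2X_-/B,&x\geq2.\end{cases}
\end{equation}
Here $\Theta=2m_\pi^2M^2/(M^2-2m_\pi^2)\leq4m_\pi^2$, and
\begin{equation}\label{H}
H(x)=3-\int_0^\infty\frac{4\,d\alpha}{(1+\alpha)^3(1+\alpha x)}
=3+\frac{2}{x-1}+\frac{4x}{(x-1)^2}-\frac{4x^2\ln x}{(x-1)^3}\,.
\end{equation}
In the chiral limit the two versions of Eq.~(\ref{main}) read
\begin{equation}\label{chiral}
R_M\equiv\frac{f^2}{M^2l_2}\geq H(x)-\frac{17}{4}x\ep\,,\qquad
R_6\equiv\frac{4r_6}{l_2^2}\geq H(x)-\frac{17}{4}x\ep\,,\qquad
\ep\equiv\frac{l_1+l_2}{l_2}\,.
\end{equation}

The proof starts from a sum rule. To each state assign
\begin{equation}
b=2-\frac{s_0}{\sigma}\in(1,2]\,,\qquad \omega=\frac{w\,b}{2(\sigma-s_0)^2}\geq0\,.
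\end{equation}
Differentiating Eq.~(\ref{disp}), and using $j\geq2$ for odd $J$, one finds
\begin{equation}\label{moments}
D=\sum\frac{2\omega\sigma}{b}\,,\qquad X_++X_-=\sum\omega\,,\qquad
B=\sum\frac{w\,j\,\sigma}{(\sigma-s_0)^4}\geq2\sum_{\rm odd}\frac{\omega}{\sigma}\,.
\end{equation}
We claim that for every $\alpha\geq0$
\begin{equation}\label{sumrule}
D+2\alpha(X_+-X_-)=2\sum\omega\Big(\frac{\sigma}{b}+\alpha\Big)P_J\Big(\frac{\sigma-\alpha}{\sigma+\alpha}\Big).
\end{equation}
This is a dispersion relation on a hyperbola. Such relations are old~\cite{hyper}, and a two-channel crossing symmetric version is given in Ref.~\cite{RS}. We need $\alpha$ arbitrarily large compared with $M^2$, so we derive Eq.~(\ref{sumrule}) without any assumption at large momentum transfer.

Let $p=s+u-s_0$ and $q=su$. On the curve $u(s)=-\alpha(s-s_0)/(s+\alpha)$ one has $p=s(s-s_0)/(s+\alpha)$ and $q=-\alpha p$. For small $\alpha$ and a fixed radius $s_0<\varrho<M^2$, consider
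\begin{equation}
I(\alpha)=\frac{1}{2\pi i}\oint_{|s|=\varrho}T\big(s,u(s)\big)\,\frac{dp}{p^2}\,.
\end{equation}
The Taylor series of $T$ is a uniformly convergent sum of polynomials in $p$ and $q$, and $p$ winds once around zero. Hence $I=(\partial_p-\alpha\partial_q)T$ at $p=q=0$. By Eq.~(\ref{defs}) this is the left side of Eq.~(\ref{sumrule}).

On the other hand, $|u(s)|\leq u_0$ for all $|s|\geq\varrho$ when $\alpha$ is small. We may therefore insert Eq.~(\ref{disp}) and expand the contour term by term. Since
\begin{equation}
\frac{dp}{p^2}=\frac{s^2+\alpha(2s-s_0)}{s^2(s-s_0)^2}\,ds\,,
\end{equation}
neither $T(0,u(s))$ nor the circle at infinity contributes. The poles at $s=\sigma$ give the right side of Eq.~(\ref{sumrule}).

To continue in $\alpha$, we use $|P_J(z)|\leq P_J\big(\frac12|z-1|+\frac12|z+1|\big)$. This holds because $P_J(\cos\vartheta)$ is a positive combination of the $\cos n\vartheta$. In the convex domain ${\rm Re}\,\alpha>-M^2/2$, $|\alpha|-{\rm Re}\,\alpha<u_0$, it gives
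\begin{equation}
\Big|P_J\Big(\frac{\sigma-\alpha}{\sigma+\alpha}\Big)\Big|\leq P_J\Big(\frac{\sigma+|\alpha|}{|\sigma+\alpha|}\Big)\leq P_J\Big(1+\frac{2u_0}{\sigma}\Big).
\end{equation}
Convergence of Eq.~(\ref{disp}) at $u=u_0$ thus makes the right side of Eq.~(\ref{sumrule}) analytic in a domain containing $[0,\infty)$. This proves the claim. Dividing by $\alpha$ and letting $\alpha\to\infty$, dominated convergence gives $X_+-X_-=\sum(-1)^J\omega$. So $X_+$ and $X_-$ are the sums of $\omega$ over even and odd spins, respectively.

Next we smear the sum rule, in the spirit of Ref.~\cite{smear}. Replace $\alpha$ by $a\alpha$, with $a>0$, and integrate against $2(1+\alpha)^{-3}d\alpha$, which has unit mass and unit mean. With $y=a/\sigma$ the result is
\begin{equation}\label{smeared}
D=\sum\omega\,\sigma\,h_J(y)\,,\qquad h_J(y)=\frac2bF_J(y)-2(-1)^Jy\,,
\end{equation}
where
\begin{equation}\label{F}
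F_J=\int_0^\infty\frac{2(1+b\alpha y)}{(1+\alpha)^3}P_J\Big(\frac{1-\alpha y}{1+\alpha y}\Big)d\alpha
=2y^2\int_0^1\frac{1+(b-1)v}{[y+(1-y)v]^3}P_J(1-2v)\,dv\,.
\end{equation}
Let $\theta=2/b-1=2m_\pi^2/(\sigma-2m_\pi^2)$. For all $y>0$ these kernels obey
\begin{equation}\label{kernel}
h_0>0\,,\qquad h_J\geq-\frac{17}{8}y\quad(J\text{ even}),\qquad
h_J\geq\min\Big\{H(y),\frac{15}{8}y\Big\}-\theta\quad(J\text{ odd}).
\end{equation}
There are three cases to check.
\begin{itemize}
\item $J=0,1$. The first form of Eq.~(\ref{F}) gives $F_0=1+by$ and $F_1+by=1+(b-1)(H-1)$. Hence $h_0=2/b$ and $h_1=H-\theta(H-2)\geq H-\theta$.

\item $J\geq2$, $y\geq1$. Put $\zeta=2v-1$. The factor multiplying $P_J$ in the second form of Eq.~(\ref{F}) is a positive multiple of $[b+1+(b-1)\zeta]/[y+1-(y-1)\zeta]^3$, whose Taylor coefficients in $\zeta$ are nonnegative. The integrals $\int_{-1}^1\zeta^nP_J(\zeta)d\zeta$ vanish unless $n-J$ is even and nonnegative. In that case they are positive, and are multiplied by $(n-J)/(n+J+3)<1$ under $J\to J+2$. Since $P_J(1-2v)=(-1)^JP_J(\zeta)$, we get $F_J\geq0$ for even $J$ and $F_J\geq F_1$ for odd $J$. Thus $h_J\geq-2y$ and $h_J\geq h_1$, respectively.

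\item $J\geq2$, $y\leq1$. It suffices to show $F_J\geq-by/16$. Rodrigues' formula and $J$ integrations by parts give
\begin{equation}
F_J=(J+1)y^2(1-y)^{J-1}\int_0^1[v(1-v)]^J\,
\frac{J(1-by)+2(1-y)[1+(b-1)v]}{[y+(1-y)v]^{J+3}}\,dv\,.
\end{equation}
This is nonnegative for $y\leq1/b$. For $y>1/b\geq\frac12$, drop the second term of the numerator and bound the denominator below by $y^{J+3}$. Using $J(J+1)(J!)^2/(2J+1)!\leq\frac15$, $1-y\leq y$ and $by-1\leq b(y-\frac12)$, we obtain
\begin{equation}
F_J\geq-\frac{by}{10}\,\frac{(2y-1)(1-y)}{y^4}\geq-\frac{by}{16}\,.
\end{equation}
The last step holds because the fraction has its maximum, $0.619\ldots<\frac58$, at $y=(9-\sqrt{17})/8$.
\end{itemize}

We can now prove Eq.~(\ref{main}). Let $X_2\leq X_+$ be the sum of $\omega$ over even $J\geq2$, and define
\begin{equation}
\psi(y)=\frac{H(y)}{y}=\frac1y+\int_0^\infty\frac{4\alpha\,d\alpha}{(1+\alpha)^3(1+\alpha y)}\,,
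\end{equation}
which is decreasing and convex. Since $\sigma\theta\leq\Theta$, Eqs.~(\ref{smeared}) and (\ref{kernel}) give
\begin{equation}\label{master}
D+\Theta X_-+\frac{17}{8}aX_2\;\geq\;a\sum_{\rm odd}\omega\,\min\Big\{\psi(y),\frac{15}{8}\Big\}.
\end{equation}
Set $a=x\mu^2$. It remains to show that the last sum is at least $\psi(x)X_-$.

For $\mu^2=M^2$ and $x\geq1$, every state has $y\leq x$, and $\psi(x)\leq\psi(1)=\frac53<\frac{15}8$. The bound then holds term by term.

For $\mu^2=2X_-/B$ and $x\geq2$, take the tangent to $\psi$ at $x$. Its value at $y=0$ decreases with $x$, and equals $35-48\ln2<\frac{15}8$ at $x=2$. The tangent therefore lies below $\min\{\psi,\frac{15}8\}$ for all $y>0$. Its slope is negative, and Eq.~(\ref{moments}) gives $\sum_{\rm odd}\omega y\leq xX_-$, so the bound follows again. This proves Eq.~(\ref{main}), and in fact proves it with $X_2$ in place of $X_+$.

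From here on we work in the chiral limit, where $\omega=w/\sigma^2$, $D=\sum\omega\sigma$ and $B=\sum\omega j/\sigma$. We first remove the dependence on $\ep$. The three lowest null constraints are~\cite{AR,FPRS}
\begin{equation}\label{nulls}
\sum\omega j=4X_-\,,\qquad\sum\frac{\omega j^2}{\sigma}=6B\,,\qquad
\sum_{\rm even}\frac{\omega j}{\sigma}=3\sum_{\rm odd}\frac{\omega(j-2)}{\sigma}\,.
\end{equation}
Let $L_0=0$, $L_J=j+2$ for odd $J$, and $L_J=j+2.7$ for even $J\geq2$. With $\ep_2=X_2/(2X_-)$, the first relation gives $\sum\omega L_J=6X_-(1+0.9\,\ep_2)$. Moreover, $L_J^2-j^2$ equals $6j-2(j-2)$ for odd $J$ and is at most $6j+\frac23j$ for even $J$. The other two relations then give $\sum\omega L_J^2/\sigma\leq12B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
R_6=\frac{DB}{2X_-^2}\geq\frac32\,(1+0.9\,\ep_2)^2\,.
\end{equation}
For $\ep_2\geq0.0366$ this exceeds $\frac85$. For $\ep_2\leq0.0366$ we use Eq.~(\ref{main}) with $X_2$ and $x=\frac52$. Since $H(\frac52)=\frac{79}{9}-\frac{200}{27}\ln\frac52>1.99$, it gives $R_6>1.99-\frac{85}{8}\ep_2>\frac85$. Hence, whatever the value of $l_1$,
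\begin{equation}\label{twofifths}
r_6\geq\frac25\,l_2^2\,.
\end{equation}

We next show that Eq.~(\ref{chiral}) has the optimal order near the Skyrme line. Let $R$ be either $R_M$ or $R_6$, and let $\Delta(\ep)$ be the supremum of $3-R$ over admissible amplitudes with $(l_1+l_2)/l_2\leq\ep$. Then
\begin{equation}\label{sharp}
1.9\;\leq\;\liminf_{\ep\to0}\frac{\Delta(\ep)}{\sqrt{\ep\ln(1/\ep)}}
\;\leq\;\limsup_{\ep\to0}\frac{\Delta(\ep)}{\sqrt{\ep\ln(1/\ep)}}\;\leq\;\sqrt{34}\,.
\end{equation}
The upper bound follows from Eq.~(\ref{chiral}) with $x^2=8\ln(1/\ep)/(17\ep)$, because $3-H(x)\sim4\ln x/x$.

The lower bound requires explicit amplitudes. Set $M=1$, $\phi_\sigma(s)=s/(\sigma-s)$, $S_\sigma=\phi_\sigma(s)+\phi_\sigma(u)$ and $k(\eta)=1-\eta\ln(1+1/\eta)$. The symmetric function
\begin{equation}
T_{\sigma,\tau}=\phi_\sigma(s)\phi_\tau(u)+\phi_\tau(s)\phi_\sigma(u)+k(\tau/\sigma)S_\sigma+k(\sigma/\tau)S_\tau
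\end{equation}
vanishes at the origin, and is bounded at large $s$ for fixed $u$ or fixed $t$. It has the form (\ref{disp}) with no spin-zero states. Its $\phi_\sigma(s)$ terms give the weights $(2J+1)\eta\,\hat Q_J(\eta)$ for $J\geq1$, where $\eta=\tau/\sigma$ and
\begin{equation}\label{Q}
\hat Q_J(\eta)=2Q_J(1+2\eta)=\int_0^1\frac{[v(1-v)]^J}{(\eta+v)^{J+1}}\,dv\,,\qquad
\big[\eta(1+\eta)\hat Q_J'\big]'=j\,\hat Q_J\,.
\end{equation}
The weights at $\tau$ follow by symmetry.

We need two properties of these positive, decreasing functions. First, $\hat Q_J$ is convex in $\ln\eta$, since $(1+\eta)(\eta\hat Q_J')'=j\hat Q_J-\eta\hat Q_J'>0$. Second, $\hat Q_J/\hat Q_1$ is nonincreasing for $J\geq1$. Indeed, $\eta(1+\eta)(\hat Q_J'\hat Q_1-\hat Q_J\hat Q_1')$ vanishes at infinity and has derivative $(j-2)\hat Q_J\hat Q_1\geq0$.

Let $U_\sigma=\frac12T_{\sigma,\sigma}$ and $V_\sigma=(2\Lambda/\sigma)T_{\sigma,\Lambda}$. These are the scalar-subtracted spin tower and a vector exchange regulated by a heavy pole, both known from Refs.~\cite{null,AR,FPRS}. The weights of $U_\sigma$ are $c_J=(2J+1)\hat Q_J(1)$, with $c_1=9\ln2-6$. Writing $\kappa=1-\ln2$, the values of $(D,X_-,X_+,B)$ are
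\begin{equation}\label{data}
U_\sigma:\ \Big(\frac{\kappa}{\sigma},\frac{1}{4\sigma^2},\frac{\kappa-\frac14}{\sigma^2},\frac{1}{\sigma^3}\Big),\qquad
V_\sigma\ (\Lambda\to\infty):\ \Big(\frac3\sigma,\frac1{\sigma^2},0,\frac2{\sigma^3}\Big).
\end{equation}
For $\lambda>1$ and $\Lambda>10\lambda$, take
\begin{equation}\label{example}
T=V_1+W\Big(\frac{U_\lambda}{c_1}-V_\lambda+V_{10\lambda}\Big),\qquad W=\log_{10}\lambda\,.
\end{equation}
The idea of trading the vector of the tower for a lighter one comes from Refs.~\cite{AR,FPRS}. The new ingredient is the third vector, which allows $W$ to grow with $\lambda$.

Only the poles at $\lambda$ and $\Lambda$ receive negative terms. At $\lambda$, with $\eta=\Lambda/\lambda$, the weights of $V_\lambda$ satisfy
\begin{equation}
2(2J+1)\eta^2\hat Q_J(\eta)\leq6\eta^2\hat Q_1(\eta)\,\frac{c_J}{c_1}\leq\frac{c_J}{c_1}\,,
\end{equation}
by the second property and Eq.~(\ref{Q}). They are therefore dominated by those of $U_\lambda/c_1$. At $\Lambda$ the total weight is
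\begin{equation}
2(2J+1)\Big\{\hat Q_J(1/\Lambda)-W\big[\hat Q_J(\lambda/\Lambda)-\hat Q_J(10\lambda/\Lambda)\big]\Big\}.
\end{equation}
By convexity in $\ln\eta$, the subtracted term is at most $\hat Q_J(1/\Lambda)-\hat Q_J(\lambda/\Lambda)$. This weight is thus positive, and Eq.~(\ref{example}) is admissible.

Now send $\Lambda\to\infty$ and then take $\lambda$ large. For both choices of $R$, Eq.~(\ref{data}) gives
\begin{equation}
3-R\sim\Big(2.7-\frac{\kappa}{c_1}\Big)\frac W\lambda\,,\qquad
\ep\sim\frac{\kappa-\frac14}{2c_1}\,\frac{W}{\lambda^2}\,,\qquad
W\sim\frac{\ln(1/\ep)}{2\ln10}\,.
\end{equation}
The ratio $(3-R)/\sqrt{\ep\ln(1/\ep)}$ tends to $(2.7-\kappa/c_1)\big[(\kappa-\frac14)\ln10/c_1\big]^{-1/2}=1.905\ldots$. Since $\ep$ varies continuously with $\lambda$, this completes the proof of Eq.~(\ref{sharp}).

We finally show that these constraints lie beyond any finite truncation. The null constraints of order $n\geq2$ have the form $\sum w\,\sigma^{-n}{\cal N}(J)=0$. Their kernels vanish at $J=0$ and behave as ${\rm const}\cdot j^{n-1}+O(j^{n-2})$ at large $J$. Those with $n\leq3$ are Eq.~(\ref{nulls}); see Sec.~2.2 of Ref.~\cite{FPRS}. A bound derived from the orders $n\leq N$ holds for every positive spectrum with $\sigma\geq M^2=1$ that satisfies them, with $D$, $X_\pm$ and $B$ given by their spectral sums.

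Small violations of these constraints can be repaired at small cost. Collect the kernels $\sigma^{-n}{\cal N}(J)$ with $n\leq N$ into a vector ${\bf n}(\sigma,J)$, and let ${\cal V}$ be the span of these vectors for $\sigma\geq1$. The amplitude $U_\sigma$ satisfies all null constraints and has positive weight at every $J\geq1$. Hence each $-{\bf n}(\sigma,J)$ is a limit of positive combinations of such vectors. The convex cone they generate is therefore dense in the finite-dimensional space ${\cal V}$, and so equals ${\cal V}$. Express a basis of ${\cal V}$ and its negative as finite positive combinations. A violation of size $\delta$ is then cancelled by adding states from a fixed finite list, with nonnegative weights $O(\delta)$. We apply this twice.
\begin{itemize}
\item Take a vector with $\sigma=\lambda$ and $w=\lambda^3$. Add one state of odd spin with $j\geq\lambda^2$, $\sigma=\lambda j/4$ and $w=\lambda^3j/8$. The violations are $O(\lambda/j)$ at order two, $O(1/j)$ at order three, and $O(\lambda^{3-n})$ at order $n\geq4$. All vanish as $\lambda\to\infty$. After the repair, $D\sim\frac32\lambda^2$, $X_-\sim\lambda$, $X_+\to0$ and $B\to2$. Thus $\ep\to0$ and $R_6\to\frac32$. With Eq.~(\ref{CS}), the best coefficient in $r_6\geq{\rm const}\cdot l_2^2$ is exactly $\frac38$ at every finite order $N\geq3$, even for arbitrarily small $\ep$.

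\item Take $V_1$ and put $\beta=j/\Lambda$. As $\Lambda\to\infty$, $Q_J(1+2/\Lambda)\to K_0(2\sqrt\beta)$ uniformly for $\beta\in[1,2]$~\cite{DLMF}. There the heavy weights $w/\sigma$ approach the measure $d\nu=4K_0(2\sqrt\beta)\,d\beta$. Choose a polynomial $\chi$ with $|\chi|\leq1$ on $[1,2]$, $\int_1^2\chi\,d\nu<0$, and $\int_1^2\chi\,\beta^{n-1}d\nu=0$ for $2\leq n\leq N$. This is possible because the powers of $\beta$ are linearly independent. Multiply the heavy weights in this window by $1+\chi$. The violations tend to zero, and after the repair $\ep\to0$ while $R_M\to3+\int_1^2\chi\,d\nu<3$. Every finite order therefore allows points that the first inequality of Eq.~(\ref{chiral}) excludes.
\end{itemize}

Several remarks follow from these results.
\begin{itemize}
\item In the variables of Ref.~\cite{AR}, $\tilde g_2'=4/R_M$ and $4\tilde g_2-\tilde g_2'=8\ep/R_M$. Eq.~(\ref{sharp}) confirms the end point $(\tilde g_2',\tilde g_2)=(\frac43,\frac13)$ of Ref.~\cite{FPRS}. It also shows that at $\tilde g_2'=\frac43+\delta$ the distance from the boundary to the Skyrme line lies between two constant multiples of $\delta^2/\ln(1/\delta)$ for small $\delta>0$. The boundary leaves the line tangentially, so the kink is not a corner.

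\item Eq.~(\ref{main}) is exact for massive pions; only the dictionary (\ref{LEC}) is truncated. As $X_+/X_-\to0$ it gives $D/(M^2X_-)\geq(3M^2-8m_\pi^2)/(M^2-2m_\pi^2)$. The vector exchange $T=P_1\big(1+2u/(M^2-s_0)\big)/(M^2-s)+(s\leftrightarrow u)$ has $X_+=0$ and gives equality.

\item Unlike the constraints of Ref.~\cite{GZZ}, the new ones are not automatic under resonance saturation. The expressions used there, $l_2=48\pi f^4\overline\Gamma_V/\overline M_V^5$ and $r_6=12\pi f^6\overline\Gamma_V/\overline M_V^7$, turn Eq.~(\ref{twofifths}) into $\overline\Gamma_V\leq5\overline M_V^3/(384\pi f^2)$. With $\overline M_V=764.3$~MeV and, for illustration, $f=90$~MeV, the limit is about $228$~MeV. The value quoted there, $177.8$~MeV, respects it and gives $R_6\simeq2.06$. Eq.~(\ref{chiral}) at $x=8$ then requires $\ep>0.009$. The vector alone has $\ep=0$ and is excluded. The central scalar parameters of Ref.~\cite{GZZ} give $\ep\simeq0.11$, which satisfies this condition.
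\end{itemize}

To summarize, a resummed crossing relation gives the explicit constraints (\ref{main}) and (\ref{twofifths}) on the large $N_C$ LECs through $\cO(p^6)$, and fixes the order (\ref{sharp}) of the boundary near the Skyrme line. The constant in Eq.~(\ref{sharp}) is not determined. Neither is the best coefficient in Eq.~(\ref{twofifths}), which the amplitude $U_\sigma$ shows to be at most $2(1-\ln2)\simeq0.61$. Away from the Skyrme line we claim no improvement over numerical bounds that take $M$ as input. The lower bound in Eq.~(\ref{sharp}) uses infinitely many spins at one mass, as allowed in Refs.~\cite{AR,FPRS}, so further assumptions on the spectrum could strengthen the constraints. Corrections in $1/N_C$ have not been considered.

\end{document}
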